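\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tm}{\tau_{min}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Sharp Rates for Manifold, Tangent Space and Curvature\\ Estimation at Every Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ points of a $d$-dimensional $\mathcal{C}^k$-submanifold $M\subset\R^D$, each moved by a centered normal noise of size at most $\sigma$ and of unknown law. For every $\sigma$ below the reach bound, we show that the minimax rates for estimating $M$, its tangent spaces and its second fundamental form are $h_*^k$, $h_*^{k-1}$ and $h_*^{k-2}$, where
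$h_*=(\log n/n)^{1/d}\vee(\sigma^2\log n/n)^{1/(2k+d)}\vee\sigma$.
The constants do not depend on $D$. This closes the gap between the bounds of Aamari and Levrard, neither of which is sharp for large noise. The estimator alternates projections and local polynomial regressions. The last term of $h_*$ comes from two submanifolds at distance of order $\sigma^k$ that generate exactly the same observations.
\end{abstract}

\section{Introduction}

Geometric inference aims at recovering a low-dimensional shape from points measured near it. When the shape is a submanifold $M\subset\R^D$ of dimension $d$, the first objects of interest are (0) the set $M$, (1) its tangent spaces, and (2) its second fundamental form. The accuracy with which they can be recovered depends on the sample size $n$, on the smoothness $k$ of $M$, and on the size $\sigma$ of the measurement errors.

Without noise, the picture is clear. For $k=2$, the optimal Hausdorff rate is $(\log n/n)^{2/d}$ \cite{Genovese12,Kim15}. Aamari and Levrard \cite{AL} introduced quantitative classes of $\mathcal{C}^k$-submanifolds, on which they obtained the rate $n^{-(k-q)/d}$ for the object of order $q\in\{0,1,2\}$, up to logarithms. They also allowed a noise that is bounded by $\sigma$, centered and normal to $M$, but otherwise arbitrary. For the Hausdorff risk in this \emph{tubular noise model}, they proved
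\begin{equation}\label{eq:AL}
\Bigl(\frac1n\Bigr)^{\frac kd}\vee\Bigl(\frac\sigma n\Bigr)^{\frac k{k+d}}
\ \lesssim\ \text{minimax risk}\ \lesssim\
\Bigl(\frac{\log n}n\Bigr)^{\frac kd}\vee\sigma ,
\end{equation}
with similar bounds for $q=1,2$. The upper bound requires $\sigma\lesssim(\log n/n)^{1/d}$. The two sides differ by a power of $n$ once $\sigma$ exceeds $n^{-k/d}$ by a power of $n$, and the optimal rate in that range was left open.

The closest later work is due to Puchkin and Spokoiny \cite{PS}. For $k=2$, Lipschitz densities and a noise level that decreases fast enough, they obtain the rate $(\sigma^2\log n/n)^{2/(d+4)}$ and a matching lower bound. Their upper bound depends on $D$. The other results we know of specify the law of the noise. For uniform noise on the normal fibers and $k=2$, the rate is $n^{-2/(2+d)}$ up to logarithms \cite{Genovese11}. For a uniform sample from a tube of fixed radius, Aizenbud and Sober \cite{AS21,AS25} estimate a point of $M$ at rate $n^{-k/(2k+d)}$, and its tangent space at rate nearly $n^{-(k-1)/(2k+d)}$. For isotropic Gaussian noise, see \cite{FILN,LY26,CLY26}. To our knowledge, the minimax rate in the tubular noise model was not known over the whole range of $\sigma$ for any $k$, and \eqref{eq:AL} had not been improved for $k\ge3$.

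\subsection{Overview of the Main Results}

We determine the minimax rates in the model of \cite{AL}, with no extra assumption, for all $k\geq2$, $D>d\geq1$ and $0\le\sigma<\tm$, where $\tm$ is the lower bound on the reach. They are governed by the single scale
\begin{equation}\label{eq:hstar}
h_*=\Bigl(\frac{\log n}{n}\Bigr)^{\frac1d}\ \vee\ \Bigl(\frac{\sigma^2\log n}{n}\Bigr)^{\frac1{2k+d}}\ \vee\ \sigma .
\end{equation}
Write $Y_1,\dots,Y_n\in M$ for the unobserved noise-free points. Up to constants that depend on none of $n$, $\sigma$ and $D$,
\begin{align*}
&\textit{(Theorems \ref{thm:upT} and \ref{thm:lowT})}&
\inf_{\hat T}\sup\ \E\max_{i\le n}\angle\bigl(T_{Y_i}M,\hat T_i\bigr)&\asymp h_*^{k-1},\\
&\textit{(Theorems \ref{thm:upII} and \ref{thm:lowII})}&
\inf_{\widehat{II}}\sup\ \E\max_{i\le n}\bigl\|II^M_{Y_i}-\widehat{II}_i\bigr\|&\asymp h_*^{k-2},\\
&\textit{(Theorems \ref{thm:upM} and \ref{thm:lowM})}&
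\inf_{\hat M}\sup\ \E\, d_H\bigl(M,\hat M\bigr)&\asymp h_*^{k}.
\end{align*}
There are three regimes.
\begin{itemize}
\item If $\sigma\le(\log n/n)^{k/d}$, the noise has no effect. We show that the logarithms in the upper bounds of \cite{AL} are necessary.
\item If $(\log n/n)^{k/d}\le\sigma\le(\log n/n)^{1/(2k+d-2)}$, the rates are those of nonparametric regression in sup-norm \cite{Stone82} with noise level $\sigma$. Both sides of \eqref{eq:AL} are improved. For $d=2$, $k=3$ and $\sigma=n^{-1/2}$, they read $n^{-9/10}$ and $n^{-1/2}$ up to logarithms, while the true rate is $n^{-3/4}$.
\item If $\sigma\geq(\log n/n)^{1/(2k+d-2)}$, the rates are $\sigma^{k-q}$, and more data do not help. The reason is that $M$ is not identifiable, although the noise is centered (Theorem \ref{thm:nonid}). In particular, no estimator is consistent on this model for fixed $\sigma>0$.
\end{itemize}

Several ideas come from earlier work. The centering condition says that $M$ is \emph{self-consistent} in the sense of Hastie and Stuetzle \cite{HS89}, and our estimator is a local polynomial version of their projection--expectation algorithm. Iterating to remove the bias of a tilted frame is also the principle of \cite{PS,AS21}. Duchamp and Stuetzle \cite{DS96a,DS96b} showed that self-consistent planar curves solve a differential equation and need not be unique, with oscillating examples for the uniform law on an annulus. Theorem \ref{thm:nonid} is a quantitative version of their phenomenon, valid within the $\mathcal{C}^k$ classes and in all dimensions. Our other lower bounds use the bumps of random height of \cite{AL}.

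\section{$\mathcal{C}^k$ Models for Submanifolds}

\subsection{Notation}

Submanifolds are compact, connected, without boundary, at least $\mathcal{C}^2$, and of dimension $d<D$. We write $\norm{\cdot}$ for Euclidean and operator norms, $A^\top$ for the adjoint of $A$, and $d^i_vg$ for the $i$th differential of $g$ at $v$. When $v$ is omitted, $\norm{d^ig}$ is a supremum over the domain. Closed balls are denoted by $\B(x,r)$, or $\B_T(0,r)$ inside a subspace $T$. The nearest point projection onto a set $S$ is $\pi_S$, and the Hausdorff distance is $d_H$. For subspaces of equal dimension,
$\angle(T,T')=\norm{\pi_T-\pi_{T'}}=\norm{\pi_{T'^\perp}\pi_T}$.
The second fundamental form $II^M_y$ is viewed as a bilinear map on $\R^D$, by applying $\pi_{T_yM}$ to both arguments.

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the parameters $d,k,\tm,\mathbf{L},f_{min},f_{max}$ introduced below. We always assume $n\geq2$.

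\subsection{Reach and Regularity of Submanifolds}

The reach of $M$ is the largest $\tau$ such that all points at distance less than $\tau$ from $M$ have a unique nearest point on $M$ \cite{Federer59}. The next two definitions are those of \cite{AL}, where $L_2$ is written $L_\perp$.

\begin{Def}
Let $k\geq2$, $\tm>0$ and $\mathbf{L}=(L_2,\dots,L_k)$. The class $\mathcal{C}^k_{\tm,\mathbf{L}}$ consists of the submanifolds $M$ with reach at least $\tm$ that satisfy the following condition when $k\geq3$. Each $y\in M$ has a one-to-one $\mathcal{C}^k$ parametrization $\Psi_y(v)=y+v+\mathbf{N}_y(v)$ from $\B_{T_yM}(0,1/(4L_2))$ into $M$, with $\mathbf{N}_y(0)=0$, $d_0\mathbf{N}_y=0$, and $\norm{d^i\mathbf{N}_y}\le L_i$ for $2\le i\le k$.
\end{Def}

\begin{Def}[Tubular Noise Model]
For $0\le\sigma<\tm$, the model $\mathcal{P}^k(\sigma)$ consists of the laws of the pairs $(Y,Z)$ such that:
\begin{itemize}
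\item $Y$ has a density $f$ with respect to the volume measure of some $M\in\mathcal{C}^k_{\tm,\mathbf{L}}$, with $0<f_{min}\le f\le f_{max}$ on $M$;
\item $Z\in T_YM^\perp$, $\norm Z\le\sigma$ and $\E(Z\mid Y)=0$.
\end{itemize}
\end{Def}

We observe $X_i=Y_i+Z_i$ for $n$ independent copies of $(Y,Z)$. Since $\sigma<\tm$, we have $Y_i=\pi_M(X_i)$. We use the losses of the upper bounds of \cite{AL},
\[
\ell_0=d_H(M,\hat M),\qquad
\ell_1=\max_{i\le n}\angle(T_{Y_i}M,\hat T_i),\qquad
\ell_2=\max_{i\le n}\bigl\|II^M_{Y_i}-\widehat{II}_i\bigr\|.
\]
The minimax risks are $\Risk_q=\inf\sup_{\mathcal{P}^k(\sigma)}\E\,\ell_q$, the infimum being over all estimators based on $X_1,\dots,X_n$. The parameters of the model are known. As in \cite{AL}, lower bounds require the model to be rich enough:
\begin{equation}\tag{H}\label{H}
\tm L_2,\ \dots,\ \tm^{k-1}L_k,\ (\tm^df_{min})^{-1}\text{ and }\tm^df_{max}\text{ exceed a constant }C_{d,k}.
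\end{equation}
They also rely on the following stability property.

\begin{prop}[{\cite[Propositions 1 and A.5]{AL}}]\label{prop:stab}
Let $\Phi$ be a $\mathcal{C}^k$-diffeomorphism of the ambient space. If $\norm{d\Phi-I},\norm{d^2\Phi},\dots,\norm{d^k\Phi}$ are small enough in terms of $k,\tau,\mathbf{L}$, then $\Phi$ maps $\mathcal{C}^k_{\tau,\mathbf{L}}$ into $\mathcal{C}^k_{\tau/2,2\mathbf{L}}$. A dilation of ratio $\lambda$ changes $\tau$, $L_i$ and the density bounds by the factors $\lambda$, $\lambda^{1-i}$ and $\lambda^{-d}$.
\end{prop}

\subsection{Failure of Identifiability}

One may expect that a centered normal noise can be averaged out, so that the law of $X$ determines $M$. This is not the case.

\begin{thm}\label{thm:nonid}
Assume \eqref{H} and let $0<\sigma<\tm$. There are pairs $(Y,Z)$ and $(Y',Z')$ on one probability space, with laws in $\mathcal{P}^k(\sigma)$ and submanifolds $M$ and $M'$, such that $Y+Z=Y'+Z'$ and
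\[
d_H(M,M')\geq c\sigma^k,\qquad
\E\,\angle(T_YM,T_{Y'}M')\geq c\sigma^{k-1},\qquad
\E\bigl\|II^M_Y-II^{M'}_{Y'}\bigr\|\geq c\sigma^{k-2}.
\]
\end{thm}

The proof is in Section \ref{sec:nonid}. To see the mechanism, spread mass uniformly on the two horizontal lines of heights $\pm\sigma$ in the plane. The horizontal axis is self-consistent. Now bend it into the graph of a small function $g$. Near a crest, the normals fan out upwards and collect more mass from the upper line than from the lower one. To first order, this moves the mean of the normal fiber to the height $-\sigma^2g''$. Hence the graph is self-consistent when $g+\sigma^2g''=0$. The solutions have wavelength of order $\sigma$, so the $\mathcal{C}^k$ constraint allows an amplitude of order $\sigma^k$.

Theorem \ref{thm:nonid} is sharp. Letting $n\to\infty$ in Theorem \ref{thm:upM} shows that $d_H(M,M')\le C\sigma^k$ whenever two elements of $\mathcal{P}^k(\sigma)$ give the same law to $X$.

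\section{Main Results}\label{sec:main}

We first describe the estimator. Fix a bandwidth $h\in(0,1/2]$, and split the indices into $I_1=\{1,\dots,\lfloor n/2\rfloor\}$ and its complement $I_2$. For each $j\in I_1$ we build a polynomial patch.

\medskip\noindent\emph{Frame.} Local PCA on the first half gives a $d$-dimensional subspace
\[
T_j\in\argmin_T\sum_{i\in I_1}\norm{\pi_{T^\perp}(X_i-X_j)}^2\mathbf 1\{\norm{X_i-X_j}\le h\}.
\]
The \emph{coordinates} of $x\in\R^D$ are the pair $(u,w)\in T_j\times T_j^\perp$ such that $x=X_j+h(u+w)$. Let $(u_i,w_i)$ be those of $X_i$, and set $\mathcal{I}_j=\{i\in I_2:\norm{X_i-X_j}\le2h\}$.

\medskip\noindent\emph{Iteration.} Let $\mathcal{Q}$ be the space of polynomial maps $T_j\to T_j^\perp$ of degree at most $k-1$, with the norm $|Q|=\sup_{\norm v\le3}\norm{Q(v)}$. Let $K(v)=(1-\norm v^2)_+$. Start from $Q_0=0$ and $v_i^0=u_i$, and repeat
\begin{align}
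v_i^{t+1}&=u_i+(d_{v_i^t}Q_t)^\top\bigl(w_i-Q_t(v_i^t)\bigr),\qquad i\in\mathcal{I}_j,\label{eq:proj}\\
Q_{t+1}&\in\argmin_{Q\in\mathcal{Q}}\sum_{i\in\mathcal{I}_j}K(v_i^{t+1})\norm{w_i-Q(v_i^{t+1})}^2 .\label{eq:reg}
\end{align}
Stop at $t_h=\lceil(k-1)\log_2(1/h)\rceil$. Set $\hat Q_j=Q_{t_h}$ if $|Q_{t_h}|\le1$, and $\hat Q_j=0$ otherwise.

\medskip\noindent\emph{Output.} The patches and their union are
\[
\hat M_j=\bigl\{X_j+h(v+\hat Q_j(v)):\norm v\le1\bigr\},\qquad \hat M=\bigcup_{j\in I_1}\hat M_j .
\]
Given $x\in\R^D$, choose $j\in I_1$ with $X_j$ closest to $x$, and let $\hat\pi(x)$ be a nearest point to $x$ on $\hat M_j$. Let $\hat T(x)$ and $\widehat{II}(x)$ be the tangent space and the second fundamental form of $\hat M_j$ at $\hat\pi(x)$. At sample points we use $\hat T_i=\hat T(X_i)$ and $\widehat{II}_i=\widehat{II}(X_i)$. All ties are broken measurably.

\medskip
Step \eqref{eq:proj} is one fixed point step towards the projection of $X_i$ onto the graph of $Q_t$. It corrects the position of $X_i$ along $T_j$, which is correlated with the noise. Step \eqref{eq:reg} is a linear least squares problem, so that each patch costs one PCA and $O(\log(1/h))$ linear regressions.

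We call $h$ \emph{admissible} if $C_1h_*\le h\le h_0$. The constants $C_1\geq1$ and $h_0\le1/2$ are fixed in Section \ref{sec:upper}, and depend only on the same parameters as $c$ and $C$. We write $M^\sigma=\{x:d(x,M)\le\sigma\}$. In the lower bounds, $n_0$ depends only on $d$ and $k$.

\subsection{Tangent Spaces}

\begin{thm}\label{thm:upT}
For any law in $\mathcal{P}^k(\sigma)$ and any admissible $h$, with probability at least $1-n^{-k}$,
\[
\sup_{x\in M^\sigma}\angle\bigl(T_{\pi_M(x)}M,\hat T(x)\bigr)\le Ch^{k-1}.
\]
Moreover, $\Risk_1\le Ch_*^{k-1}$ for all $n\geq2$ and $0\le\sigma<\tm$.
\end{thm}

The corresponding bound of \cite[Theorem 2]{AL} is $h^{k-1}\vee\sigma/h$, with $h\asymp(\log n/n)^{1/d}$. It becomes trivial at $\sigma\asymp(\log n/n)^{1/d}$, whereas $h_*^{k-1}$ tends to zero as soon as $\sigma$ does. The new rate is optimal.

\begin{thm}\label{thm:lowT}
Under \eqref{H}, $\Risk_1\geq ch_*^{k-1}$ for all $n\geq n_0$ and $0\le\sigma<\tm$.
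\end{thm}

\subsection{Curvature}

\begin{thm}\label{thm:upII}
For any law in $\mathcal{P}^k(\sigma)$ and any admissible $h$, with probability at least $1-n^{-k}$,
\[
\sup_{x\in M^\sigma}\bigl\|II^M_{\pi_M(x)}-\widehat{II}(x)\bigr\|\le Ch^{k-2}.
\]
Moreover, $\Risk_2\le Ch_*^{k-2}$ for all $n\geq2$ and $0\le\sigma<\tm$.
\end{thm}

\begin{thm}\label{thm:lowII}
Under \eqref{H}, $\Risk_2\geq ch_*^{k-2}$ for all $n\geq n_0$ and $0\le\sigma<\tm$.
\end{thm}

Thus curvature can be estimated uniformly consistently if and only if $k\geq3$ and $\sigma\to0$. The bound of \cite[Theorem 4]{AL} needs $\sigma=o((\log n/n)^{2/d})$ for consistency.

\subsection{Support Estimation}

\begin{thm}\label{thm:upM}
For any law in $\mathcal{P}^k(\sigma)$ and any admissible $h$, with probability at least $1-n^{-k}$,
\[
d_H(M,\hat M)\le Ch^k\qquad\text{and}\qquad\sup_{x\in M^\sigma}\norm{\hat\pi(x)-\pi_M(x)}\le Ch^k .
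\]
Moreover, $\Risk_0\le Ch_*^{k}$ for all $n\geq2$ and $0\le\sigma<\tm$.
\end{thm}

In particular, every latent point $Y_i$ is recovered by $\hat\pi(X_i)$ with error $Ch^k$.

\begin{thm}\label{thm:lowM}
Under \eqref{H}, $\Risk_0\geq ch_*^{k}$ for all $n\geq n_0$ and $0\le\sigma<\tm$.
\end{thm}

For $k=2$, the first term of this lower bound is due to Kim and Zhou \cite{Kim15}, and the second one to Puchkin and Spokoiny \cite{PS}. We point out a discrepancy with the latter paper. Its upper bound $(\sigma^2\log n/n)^{2/(d+4)}$ is stated for $\sigma\lesssim n^{-2/(3d+8)}$. This range extends beyond our threshold $(\log n/n)^{1/(d+2)}$, past which that bound is smaller than $\sigma^2$. The two latent densities in Theorem \ref{thm:nonid} are Lipschitz uniformly in $\sigma$, as required in \cite{PS} (see the end of Section \ref{sec:nonid}). The two statements therefore appear incompatible on that part of the range. Our proofs use no result from \cite{PS}.

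\section{Conclusion, Prospects}

The three estimation problems in the tubular noise model share one critical scale $h_*$. It is the largest of the sampling scale, the regression bandwidth, and the wavelength at which self-consistent submanifolds can oscillate.

Several questions remain. Our bandwidth depends on $k$ and $\sigma$, and it would be useful to select it from the data, as done in \cite{Divol21} for $k=2$ and small noise. The set $\hat M$ is a union of patches and not a submanifold. We have not treated the loss at a single sample point, for which the logarithms presumably disappear; the term $\sigma^{k-q}$ remains, by Theorem \ref{thm:nonid}. Finally, one may ask which nonparametric assumptions on the noise restore identifiability. Symmetry is a candidate, since the noise $Z'$ of Theorem \ref{thm:nonid} is not symmetric.

\section{Proofs}

\subsection{Upper Bounds}\label{sec:upper}

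Let $h$ be admissible, and set
\[
\eta=\sigma/h+h\le C_1^{-1}+h_0,\qquad b=h^{k-1}\le\eta .
\]
The constants $c,C$ below do not depend on $C_1$ and $h_0$. We may therefore take $C_1$ large and $h_0$ small, so that $\eta$ is as small, and $n$ as large, as needed. Admissibility gives
\begin{equation}\label{eq:adm}
nh^d\geq C_1^d\log n\qquad\text{and}\qquad\frac\sigma h\sqrt{\frac{\log n}{nh^d}}\le b .
\end{equation}

\subsubsection{Preliminary results}

The first lemma is standard, and is proved in Appendix \ref{app}.

\begin{lem}\label{lem:graph}
There is a constant $r_0>0$ with the following property. Let $M\in\mathcal{C}^k_{\tm,\mathbf{L}}$, $y\in M$, and let $T$ be a subspace with $\theta=\angle(T,T_yM)\le1/4$. Then there is a $\mathcal{C}^k$ map $G:\B_T(0,r_0)\to T^\perp$ with $G(0)=0$, $\norm{d_0G}\le2\theta$ and $\norm{d^iG}\le C$ for $2\le i\le k$, such that
\[
M\cap\B(y,r_0)\subset\{y+v+G(v):\norm v\le r_0\}\subset M .
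\]
\end{lem}

We also use the volume bounds of \cite[Lemma B.1]{AL}:
\begin{equation}\label{eq:vol}
cr^d\le\Prob\bigl(Y\in\B(y,r)\bigr)\le Cr^d\qquad\text{for }y\in M,\ r\le\tm/4 .
\end{equation}
They imply that $r$-separated subsets of $M$ have at most $Cr^{-d}$ points. Since $M$ is connected, its diameter is then at most $C$.

All norms on real polynomials of degree less than $k$ in $d$ variables are equivalent. We apply this to $\langle Q,e\rangle$ for unit vectors $e$, so that no dependence on $D$ appears. It follows that the coefficients of $Q\in\mathcal{Q}$ in an orthonormal basis of $T_j$, and its derivatives on $\B(0,3)$, are bounded by $C|Q|$. Also, $|Q|\le C\sup_{\norm v\le1/2}\norm{Q(v)}$. Hence there is $\kappa=\kappa_{d,k}\in(0,1/8]$ such that each $Q\in\mathcal{Q}$ admits a point $v_0$ with
\begin{equation}\label{eq:norming}
\norm{v_0}\le1/2\qquad\text{and}\qquad\norm{Q(v)}\geq c|Q|\ \text{ whenever }\norm{v-v_0}\le2\kappa .
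\end{equation}

For $s=1,2$, let $\mathcal{A}_s$ be the event that, for all $y\in M$,
\[
\#\{i\in I_s:\norm{Y_i-y}\le\kappa h\}\geq cnh^d,\qquad\#\{i\in I_s:\norm{Y_i-y}\le4h\}\le Cnh^d .
\]
It is enough to control the balls of radii $\kappa h/2$ and $5h$ around the points of a maximal $\kappa h/2$-separated subset of $M$. By \eqref{eq:vol}, \eqref{eq:adm} and Chernoff's inequality, the event $\mathcal{A}=\mathcal{A}_1\cap\mathcal{A}_2$ fails with probability at most $Cn\exp(-cnh^d)\le n^{-k}/2$.

\begin{lem}\label{lem:pca}
On $\mathcal{A}_1$, $\angle(T_j,T_{Y_j}M)\le C\eta$ for all $j\in I_1$.
\end{lem}

\begin{proof}
Write $T=T_{Y_j}M$ and $\theta=\angle(T_j,T)$. If $\norm{X_i-X_j}\le h$, then $\norm{Y_i-Y_j}\le2h$, and Lemma \ref{lem:graph} gives
\begin{equation}\label{eq:pca}
\norm{X_i-X_j-\pi_T(Y_i-Y_j)}\le2\sigma+Ch^2\le C\eta h .
\end{equation}
So the PCA criterion is at most $Cnh^d(\eta h)^2$ at $T$, and therefore at $T_j$.

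Take a unit vector $e\in T$ with $\|\pi_{T_j^\perp}e\|=\theta$. By Lemma \ref{lem:graph}, there is $y\in M$ with $\pi_T(y-Y_j)=he/2$ and $\norm{y-Y_j}\le h/2+Ch^2$. At least $cnh^d$ indices $i\in I_1$ satisfy $\norm{Y_i-y}\le h/8$. For those, $\norm{X_i-X_j}\le h$ and
$\|\pi_{T_j^\perp}\pi_T(Y_i-Y_j)\|\geq\theta h/2-\theta h/8$.
By \eqref{eq:pca}, the criterion at $T_j$ is at least $cnh^d(\theta h/4-C\eta h)_+^2$. Comparing the two bounds gives $\theta\le C\eta$.
\end{proof}

Fix $j\in I_1$, and work on $\mathcal{A}_1$ in the coordinates attached to $j$. Let $G$ be given by Lemma \ref{lem:graph} at $Y_j$ for $T=T_j$, and set
\[
g(v)=h^{-1}\bigl[\pi_{T_j^\perp}(Y_j-X_j)+G\bigl(hv-\pi_{T_j}(Y_j-X_j)\bigr)\bigr],\qquad\norm v\le3 .
\]
The points with coordinates $(v,g(v))$ lie on $M$, and they include all of $M\cap\B(X_j,3h)$. The map $g$ depends only on the first half of the sample. Let $Q^\circ\in\mathcal{Q}$ be its Taylor polynomial of degree $k-1$ at $0$. By Lemmas \ref{lem:graph} and \ref{lem:pca}, $\norm g+\norm{dg}\le C\eta$, and $\norm{d^ig}\le Ch^{i-1}$ for $2\le i\le k$. Hence, on $\B(0,3)$,
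\begin{equation}\label{eq:g}
\norm{d^ig}\le C\eta\quad\text{and}\quad\norm{d^i(g-Q^\circ)}\le Cb\qquad\text{for }i=0,1,2 .
\end{equation}

Let $x\in M^\sigma\cap\B(X_j,2h)$ have coordinates $(u,w)$. Then $\pi_M(x)$ has coordinates $(V,g(V))$ for some $V$ with $\norm V\le2+\eta$. Set $\xi=\pi_{T_j^\perp}(x-\pi_M(x))/h$. Since $x-\pi_M(x)$ is normal to the graph of $g$,
\begin{equation}\label{eq:eiv}
u=V-(d_Vg)^\top\xi,\qquad w=g(V)+\xi,\qquad\norm\xi\le\sigma/h\le\eta .
\end{equation}
For $x=X_i$ with $i\in\mathcal{I}_j$, we write $V_i$ and $\xi_i=\pi_{T_j^\perp}Z_i/h$. On $\mathcal{A}$ we have $\#\mathcal{I}_j\le Cnh^d$.

The next lemma is the only place where the centering of the noise is used. It involves the true positions $V_i$, and not the iterates.

\begin{lem}\label{lem:noise}
There is an event $\mathcal{E}\subset\mathcal{A}$ of probability at least $1-n^{-k}$ on which, for all $j\in I_1$ and $R\in\mathcal{Q}$,
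\[
\Bigl|\sum_{i\in\mathcal{I}_j}K(V_i)\langle R(V_i),\xi_i\rangle\Bigr|\le Cnh^d\,b\,|R| .
\]
\end{lem}

\begin{proof}
Expanding $R$ in monomials, it suffices to show that $S_\alpha=\sum_{i\in\mathcal{I}_j}K(V_i)V_i^\alpha\xi_i$ has norm at most $Cnh^db$ for each multi-index $\alpha$ of degree less than $k$.

Let $\mathcal{J}_j$ be the set of $i\in I_2$ such that $Y_i$ lies on the graph of $g$ above $\B(0,1)$. Then $\mathcal{J}_j\subset\mathcal{I}_j$, and $K(V_i)=0$ for $i\in\mathcal{I}_j\setminus\mathcal{J}_j$. So $S_\alpha$ is a sum over $\mathcal{J}_j$. Condition on $(Y_i,Z_i)_{i\in I_1}$ and $(Y_i)_{i\in I_2}$. This determines $\mathcal{A}$, the frame, $\mathcal{J}_j$ and the $V_i$. The terms of $S_\alpha$ are then independent, centered, and bounded in norm by $\sigma/h$.

A sum of $N$ independent centered vectors of a Hilbert space, each of norm at most $s$, has norm larger than $t$ with probability at most $2\exp(-t^2/(2Ns^2))$ \cite[Theorem 3.5]{Pinelis94}. Thus, on $\mathcal{A}$, we have $\norm{S_\alpha}\le C(\sigma/h)\sqrt{nh^d\log n}$ with conditional probability at least $1-n^{-k-2}$. We conclude with \eqref{eq:adm} and a union bound over $j$ and $\alpha$.
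\end{proof}

\subsubsection{Contraction of the iteration}

From now on we work on $\mathcal{E}$, and the argument is deterministic.

\begin{lem}[Projection step]\label{lem:proj}
Let $(u,w)$ and $V$ be as in \eqref{eq:eiv}, let $Q\in\mathcal{Q}$, and let $\norm v\le3$. Set $\delta=\norm{v-V}$ and $e=|Q-Q^\circ|+b$. Then
\[
\norm{u+(d_vQ)^\top(w-Q(v))-V}\le C(\eta+e)(\eta\delta+e).
\]
\end{lem}

\begin{proof}
By \eqref{eq:eiv}, the vector on the left equals
\[
(d_vQ)^\top\bigl(g(V)-Q(v)\bigr)+(d_vQ-d_Vg)^\top\xi .
\]
By \eqref{eq:g}, $\norm{d_vQ}\le C(\eta+e)$, and both $\norm{g(V)-Q(v)}$ and $\norm{d_vQ-d_Vg}$ are at most $C(\eta\delta+e)$. Finally, $\norm\xi\le\eta$.
\end{proof}

\begin{lem}[Regression step]\label{lem:reg}
Let $(v_i)_{i\in\mathcal{I}_j}$ be any points with $\delta=\max_i\norm{v_i-V_i}\le\kappa$. Then every minimizer $Q\in\mathcal{Q}$ of $\sum_{i\in\mathcal{I}_j}K(v_i)\norm{w_i-Q(v_i)}^2$ satisfies $|Q-Q^\circ|\le C(b+\eta\delta)$.
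\end{lem}

\begin{proof}
Let $R=Q-Q^\circ$. The normal equations give
\begin{equation}\label{eq:normal}
\sum_{i\in\mathcal{I}_j}K(v_i)\norm{R(v_i)}^2=\sum_{i\in\mathcal{I}_j}K(v_i)\bigl\langle R(v_i),w_i-Q^\circ(v_i)\bigr\rangle .
\end{equation}
Take $v_0$ as in \eqref{eq:norming} for $R$, and let $y\in M$ have coordinates $(v_0,g(v_0))$. At least $cnh^d$ indices $i\in I_2$ satisfy $\norm{Y_i-y}\le\kappa h$. They belong to $\mathcal{I}_j$ and satisfy $\norm{v_i-v_0}\le2\kappa$, so that $K(v_i)\geq7/16$. The left side of \eqref{eq:normal} is thus at least $cnh^d|R|^2$.

On the right side, \eqref{eq:g} and \eqref{eq:eiv} give $\norm{w_i-Q^\circ(v_i)-\xi_i}\le C(\eta\delta+b)$. The map $KR$ is bounded by $|R|$ and is $C|R|$-Lipschitz, and $\norm{\xi_i}\le\eta$. So the right side is at most
\[
\sum_{i\in\mathcal{I}_j}K(V_i)\langle R(V_i),\xi_i\rangle+Cnh^d(\eta\delta+b)|R| .
\]
Lemma \ref{lem:noise} concludes the proof.
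\end{proof}

\begin{prop}\label{prop:contract}
On $\mathcal{E}$, $|\hat Q_j-Q^\circ|\le Cb$ for all $j\in I_1$.
\end{prop}

\begin{proof}
Let $\delta_t=\max_{i\in\mathcal{I}_j}\norm{v_i^t-V_i}$ and $e_t=|Q_t-Q^\circ|+b$. By \eqref{eq:g}, \eqref{eq:eiv} and the last two lemmas, there is a constant $C_2\geq1$ such that $\delta_0,e_0\le C_2\eta$ and
\begin{align*}
\delta_{t+1}&\le C_2(\eta+e_t)(\eta\delta_t+e_t)&&\text{if }\delta_t\le\kappa,\\
e_{t+1}&\le C_2(b+\eta\delta_{t+1})&&\text{if }\delta_{t+1}\le\kappa .
\end{align*}
Take $\eta$ so small that $4C_2\eta\le\kappa$ and $2C_2(1+4C_2)\eta\le1/2$. Set $m_t=2C_2(b+2^{-t}\eta)$, so that $m_t\le4C_2\eta\le\kappa$.

We claim that $\delta_t,e_t\le m_t$ for all $t$. This holds for $t=0$. If it holds for $t$, then
\[
\delta_{t+1}\le C_2(1+4C_2)\eta\cdot2m_t\le m_t/2\le m_{t+1},
\qquad
e_{t+1}\le C_2b+C_2\eta\,m_{t+1}\le m_{t+1}.
\]
Since $2^{-t_h}\le b$, we get $e_{t_h}\le4C_2b$. In particular $|Q_{t_h}|\le C\eta\le1$, so $\hat Q_j=Q_{t_h}$.
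\end{proof}

\subsubsection{Upper bounds for the three problems}

\begin{proof}[Proof of Theorems \ref{thm:upT}, \ref{thm:upII} and \ref{thm:upM}]
We work on $\mathcal{E}$. By Proposition \ref{prop:contract} and \eqref{eq:g}, $\|\hat Q_j-g\|\le Cb$ on $\B(0,3)$. So every point of $\hat M$ is within $Chb=Ch^k$ of $M$.

Let $x\in M^\sigma$, and let $X_j$, $j\in I_1$, be the center chosen for $x$. On $\mathcal{A}_1$ we have $\norm{x-X_j}\le\kappa h+2\sigma\le h/4$. With the notation of \eqref{eq:eiv}, $\norm u\le1/4$ and $\norm w\le C\eta$. Let $(\hat v,\hat Q_j(\hat v))$ be the coordinates of $\hat\pi(x)$. Comparing with the point of the patch above $u$ gives $\norm{\hat v-u}\le\|w-\hat Q_j(u)\|\le C\eta$. Hence $\norm{\hat v}<1$, and the first order condition reads
\[
\hat v=u+(d_{\hat v}\hat Q_j)^\top\bigl(w-\hat Q_j(\hat v)\bigr).
\]
Lemma \ref{lem:proj} gives $\norm{\hat v-V}\le C\eta(\eta\norm{\hat v-V}+b)$, so $\norm{\hat v-V}\le Cb$. Together with Proposition \ref{prop:contract} and \eqref{eq:g}, this yields
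\begin{equation}\label{eq:jets}
\bigl\|d^i_{\hat v}\hat Q_j-d^i_Vg\bigr\|\le Cb\qquad\text{for }i=0,1,2 .
\end{equation}
The case $i=0$ gives $\norm{\hat\pi(x)-\pi_M(x)}\le Ch^k$. Applied to all $x\in M$, it also completes the bound on $d_H(M,\hat M)$.

Consider the graph of a map $F:T_j\to T_j^\perp$ in our coordinates. Its tangent projector above $v$ is $\Pi=A(A^\top A)^{-1}A^\top$, where $Az=z+d_vF(z)$. Its second fundamental form is
\[
(z,z')\longmapsto h^{-1}(I-\Pi)\,d^2_vF\bigl(\pi_{T_j}\Pi z,\pi_{T_j}\Pi z'\bigr).
\]
Since $A^\top A\succeq I$, the projector $\Pi$ is a $C$-Lipschitz function of $d_vF$ on $\{\norm{d_vF}\le1\}$. So \eqref{eq:jets} bounds the error on the tangent space by $Cb=Ch^{k-1}$, and the error on the second fundamental form by $Cb/h=Ch^{k-2}$.

It remains to bound the risks. Suppose first that $C_1h_*\le h_0$, and take $h=C_1h_*$. We always have $|\hat Q_j|\le1$, and $M$ has diameter at most $C$. Hence $\ell_0,\ell_1\le C$ and $\ell_2\le C/h$ outside $\mathcal{E}$. That event has probability at most $n^{-k}\le h^k$, so $\E\,\ell_q\le Ch_*^{k-q}$. If $C_1h_*>h_0$, then $h_*\geq c$. In this case we use $\hat M=\{X_1\}$, a fixed subspace and $\widehat{II}=0$, whose losses are bounded by a constant.
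\end{proof}

\subsection{Minimax Lower Bounds}

By dilation we may assume that $\tm=1/2$. This changes $h_*$ and the losses by factors bounded in terms of $\tm$, $d$ and $k$. All constructions take place in $\R^{d+1}\subset\R^D$. In this section, $c$ and $C$ depend only on $d$ and $k$.

\subsubsection{Two submanifolds with the same observations}\label{sec:nonid}

We prove Theorem \ref{thm:nonid}. The models increase with $\sigma$, so we may assume that $\sigma$ is smaller than any given constant. We first build a planar example, and then rotate it.

\medskip\noindent\emph{Step 1: the self-consistency equation.}
Let $\nu(\varphi)=(\cos\varphi,\sin\varphi)$, and let dots denote derivatives in $\varphi$. For a small $a>0$, set $r_\pm=1\pm a$. Let $P_a$ be the equal mixture of the uniform laws on the two circles of radii $r_\pm$ centered at the origin.

Let $p$ be a smooth $2\pi$-periodic function, close to $1$ in $\mathcal{C}^2$ norm. Consider the closed curve with support function $p$,
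\[
\gamma=p\,\nu+\dot p\,\dot\nu,\qquad\text{for which}\quad\dot\gamma=(p+\ddot p)\,\dot\nu .
\]
At $\gamma(\varphi)$, it has unit normal $\nu(\varphi)$ and curvature $1/(p+\ddot p)$. Set $\rho_\pm=(r_\pm^2-\dot p^2)^{1/2}$. The normal line meets the two circles at
\[
x_\pm=\gamma+(\rho_\pm-p)\,\nu=r_\pm\,\nu(\theta_\pm),\qquad\theta_\pm=\varphi+\arcsin(\dot p/r_\pm).
\]
Since $\dot\theta_\pm=1+\ddot p/\rho_\pm\in[1/2,2]$, both $\theta_\pm$ are diffeomorphisms of the circle. Draw $(\varphi,s)\in[0,2\pi)\times\{+,-\}$ with density $\dot\theta_s(\varphi)/(4\pi)$. Then $x_s(\varphi)$ has law $P_a$, \emph{whatever $p$ is}. The normal displacement $\rho_s-p$ is centered given $\varphi$ if and only if
\begin{equation}\label{eq:ode}
\sum_{s=\pm}(\rho_s-p)\Bigl(1+\frac{\ddot p}{\rho_s}\Bigr)=0 .
\end{equation}
The function $p\equiv1$ is a solution. We now find another one.

\medskip\noindent\emph{Step 2: an oscillating solution.}
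Let $\varrho(a,z)=((1+a)^2-a^2z^2)^{1/2}$, and
\[
A(a,z)=\frac{\varrho(a,z)+\varrho(-a,z)-2}{a^2},\qquad
B(a,z)=\frac{\varrho(a,z)^{-1}+\varrho(-a,z)^{-1}-2}{a^2}.
\]
The numerators are even in $a$ and vanish at $a=0$. So $A$ and $B$ are analytic near the origin. They are even in $z$, with $A(a,0)=0$ and $B(a,0)=2/(1-a^2)$.

Substitute $p(\varphi)=1+a^2y(\varphi/a)$, so that $\dot p=ay'$ and $\ddot p=y''$. Equation \eqref{eq:ode} becomes
\[
y''=F(a,y,y'),\qquad F(a,y,z)=\frac{A(a,z)-2y}{B(a,z)+y\,(2+a^2B(a,z))}.
\]
The function $F$ is analytic near the origin and even in $z$. It satisfies $F(a,0,0)=0$ and $F(0,y,z)=-y+O(y^2+z^2)$. Put $y=\epsilon W$, and consider
\[
W''=\epsilon^{-1}F(a,\epsilon W,\epsilon W'),\qquad W(0)=1,\quad W'(0)=0 .
\]
The right side extends analytically to $\epsilon=0$, and equals $-W$ at $(a,\epsilon)=(0,0)$. For $(a,\epsilon)$ near $(0,0)$, the solution therefore exists on $[-1,4]$, is jointly smooth in the time and the parameters, and equals $\cos$ at $(0,0)$.

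By the implicit function theorem, there is a continuous function $\Theta(a,\epsilon)$ with $\Theta(0,0)=\pi$ and $W'(\Theta)=0$. As $F$ is even in $z$, reflections at $0$ and $\Theta$ extend $W$ to an even $2\Theta$-periodic solution. By continuity, for all small enough $a$ and $\epsilon$,
\begin{equation}\label{eq:W}
3\le\Theta\le4,\qquad\max_{0\le i\le k+1}\|W^{(i)}\|_\infty\le2,\qquad
\int_0^\Theta|W'|\geq1,\qquad\int_0^\Theta|W''+a^2W|\geq1 .
\end{equation}

Fix $\epsilon=\epsilon_0\sigma^{k-2}$, where $\epsilon_0$ is a small constant. As $a$ runs over $[\sigma/8,\sigma/2]$, the continuous function $\pi/(a\Theta(a,\epsilon))$ takes all values in $[2\pi/(3\sigma),2\pi/\sigma]$. We choose $a$ for which it is an integer. Then
\[
p(\varphi)=1+\epsilon a^2W(\varphi/a)
\]
is a $2\pi$-periodic solution of \eqref{eq:ode}, and it is within $C\epsilon$ of $1$ in $\mathcal{C}^2$ norm. Moreover, $|\rho_\pm-p|\le a+C\epsilon a^2\le\sigma$.

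\medskip\noindent\emph{Step 3: regularity of the curve.}
With $t=\varphi/a$, the polar coordinates $(r,\theta)$ of $\gamma(\varphi)$ are given by
\[
\theta/a=t+H_1(a,y(t),y'(t)),\qquad r=1+a^2H_2(a,y(t),y'(t)),
\]
where
\[
H_1(a,y,z)=\frac1a\arctan\frac{az}{1+a^2y},\qquad H_2(a,y,z)=\frac{\sqrt{(1+a^2y)^2+a^2z^2}-1}{a^2}.
\]
Both functions are analytic near the origin and vanish when $y=z=0$. By \eqref{eq:W}, the maps $t\mapsto H_i(a,y(t),y'(t))$ have $\mathcal{C}^k$ norm at most $C\epsilon$. Hence $t\mapsto\theta/a$ is a diffeomorphism, and the derivatives of its inverse up to order $k$ are bounded by $C$. It follows that $\gamma$ is a simple curve with polar equation $r=1+R(\theta)$, where
\begin{equation}\label{eq:polar}
\|R^{(i)}\|_\infty\le C\epsilon a^{2-i}\le C\epsilon_0\qquad\text{for }0\le i\le k .
\end{equation}

\medskip\noindent\emph{Step 4: rotation.}
For $d\geq2$, let $\omega$ range over the unit sphere $S^{d-1}$ of $\R^d$. For $d=1$, let $\omega=1$. Define $\Lambda_\omega(z_1,z_2)=((4+z_1)\omega,z_2)\in\R^{d+1}$. Let $M$ and $M'$ be the hypersurfaces swept out by the images under $\Lambda_\omega$ of the unit circle and of $\gamma$.

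The hypersurface $M$ is fixed, smooth and connected, and has reach $1$. Let $\chi$ be smooth and supported in $[1/2,3/2]$, with $\chi(1)=1$. Define
\[
\Phi\bigl(\Lambda_\omega(r\nu(\theta))\bigr)=\Lambda_\omega\bigl((r+\chi(r)R(\theta))\,\nu(\theta)\bigr)\qquad\text{for }1/2\le r\le3/2,
\]
and let $\Phi$ be the identity elsewhere. Then $M'=\Phi(M)$, and \eqref{eq:polar} shows that $\Phi-\mathrm{id}$ has $\mathcal{C}^k$ norm at most $C\epsilon_0$. For $\epsilon_0$ small, $\Phi$ is a diffeomorphism. By Proposition \ref{prop:stab} and \eqref{H}, both $M$ and $M'$ belong to $\mathcal{C}^k_{1/2,\mathbf{L}}$.

Draw $\omega$ uniformly and independently of $(\varphi,s)$, and set
\[
X=\Lambda_\omega(x_s(\varphi)),\qquad Y=\Lambda_\omega(\nu(\theta_s(\varphi))),\qquad Y'=\Lambda_\omega(\gamma(\varphi)).
\]
Let $Z=X-Y$ and $Z'=X-Y'$. With $\nn(\omega,\varphi)=(\omega\cos\varphi,\sin\varphi)$, the unit normals of $M$ at $Y$ and of $M'$ at $Y'$ are $\nn(\omega,\theta_s)$ and $\nn(\omega,\varphi)$. We have
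\[
Z=sa\,\nn(\omega,\theta_s),\qquad Z'=(\rho_s-p)\,\nn(\omega,\varphi).
\]
Both noises are normal and bounded by $\sigma$. The first is centered given $Y$, because $s$ is a fair sign independent of $(\omega,\theta_s(\varphi))$. The second is centered given $Y'$ by \eqref{eq:ode}. The density of $Y'$ on $M'$ is
\begin{equation}\label{eq:dens}
\frac{\dot\theta_++\dot\theta_-}{4\pi(p+\ddot p)}\cdot\frac1{|S^{d-1}|\,(4+\gamma_1)^{d-1}},
\end{equation}
where the second factor is omitted if $d=1$. That of $Y$ is given by the same formula with $p\equiv1$. Both lie between two positive constants. By \eqref{H}, the two pairs have laws in $\mathcal{P}^k(\sigma)$.

\medskip\noindent\emph{Step 5: separation.}
Since $\norm{\gamma(0)}=1+\epsilon a^2$, we have $d_H(M,M')\geq\epsilon a^2\geq c\sigma^k$. Next,
\[
\angle(T_YM,T_{Y'}M')=|\sin(\theta_s-\varphi)|=|\dot p|/r_s\geq\tfrac12\,\epsilon a\,|W'(\varphi/a)| .
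\]
The principal curvatures of $M'$ are $1/(p+\ddot p)\geq1/2$ along the profile curve, and $\cos\varphi/(4+\gamma_1)\in[-1/2,1/2]$ in the other directions. Hence $\|II^{M'}_{Y'}\|=1/(p+\ddot p)$, and likewise $\|II^M_Y\|=1$. Therefore
\[
\bigl\|II^M_Y-II^{M'}_{Y'}\bigr\|\geq\tfrac12|p+\ddot p-1|=\tfrac12\,\epsilon\,|(W''+a^2W)(\varphi/a)| .
\]
The density of $\varphi$ is at least $1/(4\pi)$. By \eqref{eq:W} and periodicity, the expectations of the last two displays are at least $c\epsilon a\geq c\sigma^{k-1}$ and $c\epsilon\geq c\sigma^{k-2}$. This proves Theorem \ref{thm:nonid}.\qed

\begin{rem}
The first factor of \eqref{eq:dens} equals
\[
\frac1{2\pi}\Bigl(1+a^2\,\frac{y''B(a,y')/2-y}{1+a^2y+y''}\Bigr),
\]
evaluated at $\varphi/a$. Its derivative in $\varphi$ is $O(a)$ by \eqref{eq:W}. Both latent densities are thus Lipschitz, uniformly in $\sigma$.
\end{rem}

\subsubsection{Independent bumps}\label{sec:bumps}

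The first two terms of $h_*$ are obtained from one family of hypotheses. Fix a smooth hypersurface $M_\flat\subset\R^{d+1}$ of reach at least $1$ that contains the disc $\B_{\R^d}(0,1)\times\{0\}$, for instance a large flattened sphere. Because of the reach, it has no other point in $\B_{\R^d}(0,1)\times[-1/2,1/2]$.

For small $h$, choose $J\geq ch^{-d}$ disjoint \emph{cells} $\B(u_l,h)\subset\B_{\R^d}(0,1/2)$. Let $\psi$ be smooth, equal to $1$ on $\B(0,1/2)$ and supported in $\B(0,3/4)$. Let $S(u)=u^{(1)}+(u^{(1)})^2$, where $u^{(1)}$ is the first coordinate of $u$. For $\beta\in\{0,1\}^J$, $A\in[-1,1]^J$ and a small constant $\epsilon$, set
\[
g(u)=\epsilon h^k\sum_{l=1}^J\psi\Bigl(\frac{u-u_l}h\Bigr)\Bigl[A_l+\beta_l\,S\Bigl(\frac{u-u_l}h\Bigr)\Bigr].
\]
Then $\norm{d^ig}\le C\epsilon h^{k-i}$ for $0\le i\le k$. Let $\Phi(u,t)=(u,t+\chi(t)g(u))$, where $\chi$ is now smooth and supported in $[-1/2,1/2]$, with $\chi(0)=1$. The hypersurface $M_{\beta,A}=\Phi(M_\flat)$ is $M_\flat$ with the disc replaced by the graph of $g$.

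Let $U$ be uniform on $M_\flat$, and let $\xi\in[-\sigma,\sigma]$ be centered and independent of $U$. Set $Y=\Phi(U)$ and $Z=\xi\,\nn(Y)$, where $\nn$ is the unit normal field that points upwards on the graph. The density of $Y$ lies between $1/(2\,\mathrm{Vol}(M_\flat))$ and $1/\mathrm{Vol}(M_\flat)$. By Proposition \ref{prop:stab} and \eqref{H}, the law of $(Y,Z)$ belongs to $\mathcal{P}^k(\sigma)$ when $\epsilon$ is small.

Observation $i$ has \emph{label} $l$ if $U_i$ lies in the $l$th cell, and label $0$ if it lies in no cell. Let $N_l$ be the number of observations with label $l$. For $l\geq1$, its mean is $\lambda=n\,\mathrm{Vol}(\B_{\R^d}(0,h))/\mathrm{Vol}(M_\flat)$. Let $G_l=\B(u_l,h/8)\times\R$ and $\Delta_q=\epsilon h^{k-q}/8$. The hypotheses are separated as follows.
\begin{itemize}
\item[(a)] If $\beta\neq\beta'$, then $d_H(M_{\beta,A},M_{\beta',A'})\geq\Delta_0$. Indeed, the oscillation of $S$ on $\B(0,1/4)$ is $1/2$. So the two functions $g$ differ by at least $\epsilon h^k/4$ at some point of a cell, and both are $1$-Lipschitz.
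\item[(b)] Suppose that $X_i$ has label $l$ and lies in $G_l$. Since $\sigma\norm{dg}\le h/8$, the point $Y_i$ lies above $\B(u_l,h/4)$. If $\beta_l=0$, the tangent space at $Y_i$ is horizontal and $II_{Y_i}=0$. If $\beta_l=1$, the first two derivatives of $g$ in $u^{(1)}$ are at least $\epsilon h^{k-1}/2$ and $2\epsilon h^{k-2}$ there. The tangent space then makes an angle at least $\Delta_1$ with the horizontal, and $\norm{II_{Y_i}}\geq\Delta_2$.
\end{itemize}

Draw $\beta$ uniformly and, independently, the $A_l$ i.i.d.\ from some law on $[-1,1]$. For $\iota\in\{0,1\}$, let $\mu_\iota^N$ be the joint law of $N$ observations with label $l$ given $\beta_l=\iota$, averaged over $A_l$. Set $\alpha(0)=0$, and for $N\geq1$,
\[
\alpha(N)=\int_{G_l\times(\R^{d+1})^{N-1}}d\mu_0^N\wedge d\mu_1^N .
\]
By translation, $\alpha(N)$ does not depend on $l$.

\begin{lem}\label{lem:test}
For $q=0,1,2$,
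\[
\Risk_q\geq\frac{\Delta_q}2\Bigl(1-\E\exp\Bigl(-\frac12\sum_{l=1}^J\alpha(N_l)\Bigr)\Bigr).
\]
\end{lem}

\begin{proof}
Fix an estimator, and condition on the labels, whose law does not depend on $(\beta,A)$. Call a cell $l$ \emph{exposed} if $N_l\geq1$ and the first observation $X_{i(l)}$ with label $l$ lies in $G_l$.

We define a guess $\hat\beta$ from the data and the labels. For $q=0$, let $\hat\beta$ minimize $\min_Ad_H(\hat M,M_{\beta,A})$. For $q=1$, set $\hat\beta_l=1$ when $\hat T_{i(l)}$ makes an angle at least $\Delta_1/2$ with the horizontal. For $q=2$, set $\hat\beta_l=1$ when $\|\widehat{II}_{i(l)}\|\geq\Delta_2/2$. In all other cases set $\hat\beta_l=0$. By (a) and (b), the event $\{\ell_q<\Delta_q/2\}$ implies that $\hat\beta_l=\beta_l$ for all exposed cells.

Given the labels and $\beta$, the groups of observations with different labels are independent. Group $l$ has law $\mu^{N_l}_{\beta_l}$, and the law of group $0$ does not depend on $\beta$. Fix the data, and sum the joint density of $(\beta,\text{data})$ over the $\beta$ that agree with $\hat\beta$ on the exposed cells. This sum is a product over the groups. An exposed cell contributes at most $\frac12(d\mu_0^{N_l}\vee d\mu_1^{N_l})$, and any other cell contributes $\frac12(d\mu_0^{N_l}+d\mu_1^{N_l})$. These bounds do not involve $\hat\beta$. Integrating them gives
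\[
\Prob\bigl(\ell_q<\Delta_q/2\mid\text{labels}\bigr)\le\prod_{l=1}^J\Bigl(1-\frac{\alpha(N_l)}2\Bigr).
\]
The lemma follows, since the minimax risk is at least the Bayes risk.
\end{proof}

By Lemma \ref{lem:test}, we get $\Risk_q\geq c\Delta_q$ whenever $\sum_l\alpha(N_l)\geq c$ with probability at least $1/3$.

\begin{lem}\label{lem:low1}
For $n\geq n_0$ and all $\sigma$, $\Risk_q\geq c(\log n/n)^{(k-q)/d}$.
\end{lem}

\begin{proof}
Take $\xi=0$ and $A_l$ uniform on $[-1,1]$. Choose $h$ so that $\lambda=\frac14\log n$, which gives $h\asymp(\log n/n)^{1/d}$.

A single observation in a cell falls in $G_l$ with probability $8^{-d}$. Given its horizontal position, its height is then uniform on an interval of length $2\epsilon h^k$. Changing $\beta_l$ shifts this interval by at most $\epsilon h^k/2$. Hence $\alpha(1)\geq\frac34\,8^{-d}$.

Let $\mathsf N$ be the number of cells with $N_l=1$. Since $J\lambda\geq cn$, we have
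\[
\E\,\mathsf N=J\lambda(1-\lambda/n)^{n-1}\geq cn^{2/3}
\]
for large $n$. Changing one $U_i$ changes $\mathsf N$ by at most $2$, so $\mathrm{Var}\,\mathsf N\le2n$ by the Efron--Stein inequality. Thus $\Prob(\mathsf N=0)\le Cn^{-1/3}$, and Lemma \ref{lem:test} applies.
\end{proof}

\begin{lem}\label{lem:low2}
If $n\geq n_0$ and $h_*=(\sigma^2\log n/n)^{1/(2k+d)}$, then $\Risk_q\geq ch_*^{k-q}$.
\end{lem}

\begin{proof}
Take $h=h_*$. Comparing the three terms of \eqref{eq:hstar} gives
\[
h^k\le\sigma\le h,\qquad nh^d\geq\log n,\qquad h\le(\log n/n)^{1/(2k+d-2)}.
\]
In particular, $\lambda\geq c\log n$, and $J\geq cn^{d/(2k+d)}$ for large $n$. Take $A_l=0$, and let $\xi$ have density $\phi(t)=\sigma^{-1}\cos^2(\pi t/(2\sigma))\mathbf 1\{|t|\le\sigma\}$. Note that $\sqrt\phi$ is $C\sigma^{-3/2}$-Lipschitz. Set $\zeta=\epsilon h^k/\sigma\le\epsilon$.

Consider one cell $\B=\B(0,h)$, translated to the origin. Let $f_0$ and $f_1$ be the densities in $\R^{d+1}$ of one observation from this cell, for $\beta_l=0$ and $\beta_l=1$. Then $f_0(u,t)=\mathbf 1_\B(u)\phi(t)/\mathrm{Vol}(\B)$. The density $f_1$ is the image of $f_0$ under
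\[
\Gamma(u,t)=(u,g(u))+t\,\nn(u,g(u)),
\]
where $g$ now denotes the single bump. Since $\sigma\le h$, on the slab $\R^d\times[-2\sigma,2\sigma]$ we have
\[
\norm{\Gamma-\mathrm{id}}\le C\epsilon h^k=C\zeta\sigma,\qquad
\norm{d\Gamma-I}\le C\bigl(\norm{dg}+\sigma\norm{d^2g}\bigr)\le C\zeta .
\]
For $\epsilon$ small, $\Gamma$ is thus injective on the slab. By the contraction principle, its image contains $\R^d\times[-\sigma,\sigma]$. Moreover, $\Gamma$ is the identity where $\norm u\geq3h/4$, and it moves points by less than $h/4$. So it preserves the condition $u\in\B$. A change of variables gives
\[
H^2:=\int\bigl(\sqrt{f_0}-\sqrt{f_1}\bigr)^2
=\int_{\B\times[-2\sigma,2\sigma]}\Bigl(\sqrt{(f_0\circ\Gamma)\det d\Gamma}-\sqrt{f_0}\Bigr)^2\le C\zeta^2,
\]
because the last integrand is at most $C\zeta^2/(\sigma\,\mathrm{Vol}(\B))$.

For $\epsilon$ small, $\int_{G_l}f_0\wedge f_1\geq8^{-d}-H\geq8^{-d}/2$. Le Cam's inequality $\int f\wedge f'\geq\frac12(\int\sqrt{ff'})^2$ then yields, for $N\geq1$,
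\[
\alpha(N)\geq\Bigl(\int_{G_l}f_0\wedge f_1\Bigr)\int f_0^{\otimes(N-1)}\wedge f_1^{\otimes(N-1)}
\geq c\,(1-H^2/2)^{2N}\geq c\,e^{-CN\zeta^2}.
\]
We have $\lambda\zeta^2\le C\epsilon^2nh^{2k+d}/\sigma^2=C\epsilon^2\log n$. So $\alpha(N_l)\geq cn^{-C\epsilon^2}$ whenever $1\le N_l\le4\lambda$. A given cell fails this condition with probability at most $e^{-\lambda}+1/4\le1/3$. By Markov's inequality, at least $J/2$ cells satisfy it with probability at least $1/3$. On that event, $\sum_l\alpha(N_l)\geq cn^{d/(2k+d)-C\epsilon^2}\geq c$, provided $\epsilon$ is a small enough constant. Lemma \ref{lem:test} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:lowT}, \ref{thm:lowII} and \ref{thm:lowM}]
If $h_*$ equals the first or the second term of \eqref{eq:hstar}, apply Lemma \ref{lem:low1} or Lemma \ref{lem:low2}. If $h_*=\sigma$, take $n$ independent copies of the coupling of Theorem \ref{thm:nonid}. The observations, and hence any estimator, are the same under the two hypotheses. By the triangle inequality, applied at the first observation when $q=1,2$, the two risks add up to at least $c\sigma^{k-q}$.
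\end{proof}

\appendix
\section{Local Graphs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
We use three consequences of the reach bound. For $y',y''\in M$,
\[
d(y''-y',T_{y'}M)\le\frac{\norm{y''-y'}^2}{2\tm},\qquad
\|II^M_{y'}\|\le\frac1{\tm},\qquad
\angle(T_{y'}M,T_{y''}M)\le\frac{\norm{y''-y'}}{\tm}.
\]
See \cite[Theorem 4.18]{Federer59}, \cite[Proposition 6.1]{NSW} and \cite{BLW}, respectively.

Assume that $y=0$, and let $r=\tm/8$. By the first and third inequalities, every tangent vector and every chord $z$ of $M\cap\B(0,r)$ satisfies $\norm{\pi_{T^\perp}z}\le\norm z/2$. So $\pi_T$ is injective and is a local diffeomorphism on $M_r=\{y'\in M:\norm{y'}<r\}$. The set $\pi_T(M_r)\cap\B_T(0,r/2)$ is open in $\B_T(0,r/2)$. It is also closed, because the points of $M_r$ that project into this ball have norm at most $r/\sqrt3$. Hence it is the whole ball.

The inverse of $\pi_T$ has the form $v\mapsto v+G(v)$, with $G(0)=0$, $\norm{dG}\le1$ and $\norm{d_0G}\le\theta/\sqrt{1-\theta^2}\le2\theta$. The two inclusions of the lemma hold for any $r_0\le r/2$.

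For $z\in T$, the vector $d^2G(z,z)\in T^\perp$ has normal component $II^M(z+dG(z),z+dG(z))$. Projecting a vector of $T^\perp$ onto the normal space divides its norm by at most $2$. Hence $\norm{d^2G}\le C$, which settles the case $k=2$.

Let $k\geq3$, and set $H=\pi_T\circ\Psi_y$. The derivatives of $H$ up to order $k$ are bounded by $C$, and $\|(d_0H)^{-1}\|\le2$. By the inverse function theorem and Fa\`a di Bruno's formula (see \cite[Lemma A.3]{AL}), $H$ has a local inverse on a ball $\B_T(0,c)$, with derivatives up to order $k$ bounded by $C$. For $r_0$ small enough, the injectivity of $\pi_T$ gives $v+G(v)=\Psi_y(H^{-1}(v))$ on $\B_T(0,r_0)$. The chain rule then bounds $d^iG$ for all $i\le k$.
\end{proof}

\end{document}
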